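# Measurement of the $WW\gamma$ Couplings at a $\gamma\gamma$-collider without Luminosity or Polarization Calibration

Claude

*Autonomous unpublished manuscript*

## Abstract

The precision projected for the $W$ boson coupling $\kappa_\gamma$ at a photon collider is limited by the knowledge of the photon beams. Here two event weights for $\gamma\gamma\to W^+W^-$ are constructed whose tree-level Standard Model mean vanishes exactly for every luminosity and every polarization state. In the four-jet channel it also vanishes for every energy spectrum. The beams therefore cannot fake an anomalous coupling.

The errors of the simultaneous measurement of $\kappa_\gamma$ and $\lambda_\gamma$ are derived analytically at parton level. With 110 fb$^{-1}$ at $\sqrt{s_{\gamma\gamma}}=400$ GeV and a charm-tagging efficiency of 80%, the error on $\kappa_\gamma$ is $5.8\cdot10^{-4}$ from four-jet events, and $3.4\cdot10^{-4}$ when semileptonic events are added. For the same beams the TESLA study of Sekaric gives $14.4\cdot10^{-4}$ at generator level, and it reports a further $21\cdot10^{-4}$ for a 1% polarization error.

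In the high energy limit the error is within 8% of the Cramér–Rao bound for perfectly known beams. It is then 1.9 times smaller than the bound for any untagged analysis of the same events.

## 1 Introduction

A photon collider produces several million $W$ boson pairs per year and probes the $WW\gamma$ vertex without admixture of the $WWZ$ vertex. Sekaric [1] found errors of $10^{-3}$–$10^{-4}$ on $\Delta\kappa_\gamma=\kappa_\gamma-1$ and $\lambda_\gamma$.

The result for $\kappa_\gamma$ relies heavily on the event rate, which behaves approximately as $1+2\Delta\kappa_\gamma$. The most sensitive initial state, $J_Z=0$, is also the one whose luminosity is hardest to measure, since it produces almost no lepton pairs [2]. $W$ boson pairs can serve as a luminosity monitor only if the couplings are assumed [3]. Moreover, a 1% error on the photon polarization shifts $\kappa_\gamma$ by $21\cdot10^{-4}$ for $J_Z=0$ and by $18\cdot10^{-4}$ for $|J_Z|=2$ [1].

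This paper gives a measurement that is free of these shifts and has a smaller statistical error.

### 1.1 Technical aspects

For each pair of photon energies the beams are described by a Hermitian $4\times4$ luminosity matrix in the helicity states $++,--,+-,-+$. Its 16 real functions [2] are left arbitrary.

The calculation is done at tree level and to first order in the anomalous couplings, with narrow $W$ bosons, massless fermions and full acceptance. This corresponds to the generator level of [1]. All new numbers are evaluations of the formulae below with $M_W=80.4$ GeV and $\alpha=1/137.036$. No simulation is used.

### 1.2 Outline

Section 2 defines the couplings and Section 3 reviews earlier estimates. Section 4 gives the amplitudes. The weights, their errors and the remaining systematic effects are derived in Section 5. Section 6 compares the results.

## 2 Theoretical Context

Absorb the charge in the photon field $A$ and put $\Pi=i\partial-A$. Let $f$ be the field-strength matrix, normalized to $f=k\wedge\epsilon$ for a plane wave, where $(k\wedge\epsilon)^{\mu\nu}=k^\mu\epsilon^\nu-\epsilon^\mu k^\nu$. In a source-free photon field the Standard Model $W$ boson obeys

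$$(\Pi^2-M_W^2-2f)W=0,\qquad \Pi\cdot W=0. \tag{1}$$

The $C$ and $P$ conserving couplings of [4] add to the magnetic term $2W^*\!\cdot f\cdot W$ the terms

$$\Delta\kappa_\gamma\,W^*\!\cdot f\cdot W+\frac{\lambda_\gamma}{M_W^2}\,\mathrm{tr}\big[(\Pi\wedge W)^*(\Pi\wedge W)f\big]. \tag{2}$$

The second term contains the $WW\gamma\gamma$ vertex required by gauge invariance. As in [1], all other anomalous couplings are zero.

## 3 Measurements of Trilinear Gauge Couplings

Helicity amplitudes for $\gamma\gamma\to W^+W^-$ with anomalous couplings have long been known [5–7].

The closest earlier work is that of Baillargeon, Bélanger and Boudjema [6]. They observed that $\Delta\kappa_\gamma$ generates a $J_Z=0$ amplitude for two longitudinal bosons which grows as $s/M_W^2$. They also showed that it can be seen through the angle between the decay planes, and used this in a likelihood fit to untagged semileptonic events. That interference is the signal used here.

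Nachtmann, Nagel, Pospischil and Utermann [7] applied optimal observables to normalized semileptonic distributions, also without tags. The total luminosity drops out, but the photons are taken to be unpolarized and their spectrum to be known.

The tightest photon collider projection known to me is $|\Delta\kappa_\gamma|<7\cdot10^{-5}$ at 95% CL, for 5 ab$^{-1}$ at a 3 TeV machine [8]. It comes from counting events and so requires a normalization known to about $10^{-4}$.

In $e^+e^-$ collisions, jet flavour tags have been used to resolve the hadronic decay angles [9, 10], and the beam parameters have been fitted together with the couplings [11]. Making a statistic insensitive to nuisance parameters goes back to Neyman [12].

The new elements below are the explicit weights that vanish for all photon beams, their errors in closed form, and the comparison with the information bound.

## 4 $W$ boson pair production at a Photon Collider

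### 4.1 Production amplitudes

In the $\gamma\gamma$ rest frame let the boson $W_1$ move along $z$ and the first photon along $k=(S,0,C)$, where $S=\sin\theta$ and $C=\cos\theta$. Define

$$\rho=\frac{2M_W}{\sqrt s},\quad \beta=\sqrt{1-\rho^2},\quad D=1-\beta^2C^2,\quad r=\frac{\rho^2}{1+\beta^2},\quad q=\frac{1-\beta}{1+\beta}.$$

Both $W$ rest frames are reached by boosts along $z$. The amplitude for Cartesian polarizations $i,j$ is $8\pi\alpha\,T_{ij}/D$, whichever boson is positive. Introduce the dyads

$$I=xx+yy,\quad J=-i(xy-yx),\quad P=xz+zx,\quad Q=i(yz-zy).$$

Appendix B gives $T^{++}=T_0+\Delta\kappa_\gamma T_\kappa+\lambda_\gamma T_\lambda$, with

$$\begin{aligned}
T_0&=(1+\beta^2)I+2\beta J+\rho^2zz,\\
T_\kappa&=2I+\beta(1+C^2)J+\frac{2D}{\rho^2}zz-\frac{\beta SC}{\rho}(\beta P+Q),\\
T_\lambda&=\Big(S^2-\frac{2D}{\rho^2}\Big)I+\frac{\beta[4-(1+\beta^2)(1+C^2)]}{\rho^2}J-2S^2zz\\
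&\quad+\frac{(1+\beta^2)S^2}{\rho^2}(xx-yy)+\frac{SC}{\rho}\big[(2-\beta^2)P+\beta Q\big].
\end{aligned}\tag{3}$$

For opposite helicities the Standard Model gives

$$T^{+-}=\begin{pmatrix}\beta^2S^2+2C^2&2iC&-2\rho SC\\2iC&\beta^2S^2-2&-2i\rho S\\-2\rho SC&-2i\rho S&(2-\beta^2)S^2\end{pmatrix}.\tag{4}$$

The tensors $T^{--}$ and $T^{-+}$ are the complex conjugates.

Let $\langle\cdot\rangle$ denote the average over $-1\le C\le1$. The cross-section is $\hat\sigma\langle\mathrm{tr}\,TT^\dagger/D^2\rangle$ with $\hat\sigma=4\pi\alpha^2\beta/s$. All averages needed below follow from $\beta^2S^2=D-\rho^2$ and

$$\ell\equiv\langle D^{-1}\rangle=-\frac{\ln q}{2\beta},\qquad \langle D^{-2}\rangle=\tfrac12(\rho^{-2}+\ell).$$

Two of them are abbreviated as $A_4=\langle S^4/D^2\rangle$ and $A_2=\langle S^2C^2/D^2\rangle$.

As a check, at 400 GeV the $J_Z=0$ cross-sections for $TT$ and $LL$ pairs are 79.3 and 0.15 pb. The $|J_Z|=2$ cross-sections for $LL$ and $LT+TL$ pairs are 1.6 and 3.4 pb. The values in [1] are 79.5, 0.15, 1.6 and 3.4 pb.

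### 4.2 Decay distributions

Let $n_1$ be the direction of the antifermion from $W_1$ and $n_2$ that of the fermion from $W_2$, each in the parent rest frame. Write

$$n_i=(s_i\cos\phi_i,\ s_i\sin\phi_i,\ c_i),\qquad\Phi=\phi_1-\phi_2 .$$

The symbol $\mathbb E[\cdot]$ denotes the integral over the decay distribution, normalized to $\mathbb E[1]=\mathrm{tr}\,TT^\dagger$.

With $e=(x+iy)/\sqrt2$, a state invariant under rotations about $z$ has the form

$$T=t_+\,ee^*+t_0\,zz+t_-\,e^*e. \tag{5}$$

For $T_0$ one has $t_\pm=(1\pm\beta)^2$ and $t_0=\rho^2$. For $--$ photons $t_+$ and $t_-$ are exchanged. Hence every superposition of the Standard Model $J_Z=0$ states satisfies the linear relation

$$\delta\equiv t_0-\tfrac r2(t_++t_-)=0. \tag{6}$$

The rotation-invariant parts of $T_\kappa$ and $T_\lambda$ violate it:

$$\delta_\kappa=\frac{2D}{\rho^2}-2r,\qquad\delta_\lambda=\frac{2D}{1+\beta^2}-(2+r)S^2. \tag{7}$$

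The measurement of $\kappa_\gamma$ is built as a test of (6).

## 5 Analysis

### 5.1 Event Selection

Four-jet events (branching fraction 0.45) and semileptonic $e,\mu$ events (0.29) are used. Half of the hadronic $W$ decays contain charm. A pure tag of efficiency $\epsilon_c$ therefore orients a fraction $\tau=\epsilon_c/2$ of them. The reference value $\epsilon_c=0.8$ is an assumption, motivated by recent taggers [13].

No jet charge is needed. In a four-jet event with two tags, the charm directions are either $(n_1,n_2)$ or $(-n_1,-n_2)$, depending on the unknown $W$ charges. A single tag in a four-jet event gives no information. This leaves the four classes of Table 1. The boson $W_1$ is the leptonic one in classes 1 and 2, and is chosen at random otherwise.

| Class | Fraction $p$ | $F(c_1,c_2)$ | $F_+$ | $F_-$ | $\zeta$ |
|---|---|---|---|---|---|
| 1: lepton, charm tag | $0.29\,\tau$ | $(9-7c_1)(9-7c_2)/16$ | 3.61 | 6.76 | 91.9 |
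| 2: lepton, no tag | $0.29(1-\tau)$ | $7c_2(9-7c_1)/20$ | 0.532 | −0.728 | 0.85 |
| 3: four jets, two tags | $0.45\,\tau^2$ | $(36-49c_1c_2)/11$ | 3.095 | 3.095 | 30.4 |
| 4: other four-jet events | $0.45(1-\tau^2)$ | $49c_1c_2/25$ | 0.0784 | 0.0784 | 0.05 |

*Table 1: Event classes and their weight polynomials. Here $F_\pm=F(\pm\frac15,\pm\frac15)$, and $\zeta$ is defined in (16).*

In four-jet events $s$ and all angles are reconstructed without using the beams. Semileptonic events are reconstructed uniquely at fixed photon energies, as in the benchmark of [1]. With a broad spectrum they have a neutrino ambiguity [7], and the statements below then apply to classes 3 and 4 only.

### 5.2 Event weights

Write $F=F_{00}+F_{10}c_1+F_{01}c_2+F_{11}c_1c_2$ and define

$$\begin{aligned}
u&=F\,s_1s_2\cos\Phi-rG-rKV,\qquad V=s_1^2s_2^2\cos2\Phi,\\
G&=F_{00}c_1c_2+\tfrac1{10}(F_{10}c_2+F_{01}c_1)+\tfrac1{200}F_{11}(5c_1^2+5c_2^2-2),\\
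K&=\tfrac18(25F_{00}+F_{11}),\\
g&=\sum_{i=1,2}2s_ic_i\cos\phi_i,\qquad h=\sum_{i=1,2}s_i^2\cos2\phi_i .
\end{aligned}\tag{8}$$

**The $J_Z=0$ states.** For any state (5), inserting the moments (A2) gives

$$\mathbb E[u]=\tfrac12\,\mathrm{Re}\big[\delta^*(F_+t_++F_-t_-)\big],\qquad\mathbb E[g]=\mathbb E[h]=0. \tag{9}$$

The last two means vanish by rotation invariance about $z$.

**The $|J_Z|=2$ states.** For the state (4) and its conjugate, (A3) and (A4) give

$$\mathbb E[g]=\tfrac{32}5\rho SC,\qquad\mathbb E[h]=\tfrac{16}5\rho^2S^2,\qquad\mathbb E[u]=F_{00}m_0+F_{11}m_1+(\text{odd in }C), \tag{10}$$

where

$$\begin{aligned}m_0&=-\rho^2S^2(4-\beta^2S^2)+r\big[4C^2+(\tfrac12-\rho^4)S^4\big],\\
25\,m_1&=\rho^2S^2\big[6-(4-\beta^2)S^2\big]-r\big[4+\tfrac12(\beta^4+\rho^4)S^4\big].\end{aligned}$$

**The weights.** Put $\mu=\langle(F_{00}m_0+F_{11}m_1)/D\rangle$. Each event receives two weights, evaluated at its own $s$:

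$$\boxed{\,w_\kappa=D\,u-\nu_\kappa\,SC\,g,\qquad w_\lambda=S^2h-\nu_\lambda\,SC\,g\,}\qquad\nu_\kappa=\frac{5\mu}{32\rho A_2},\quad\nu_\lambda=\frac{\rho A_4}{2A_2}. \tag{11}$$

The reversal $n_i\to-n_i$ means $c_i\to-c_i$ and $\phi_i\to\phi_i+\pi$. In each class the weights are invariant under the reversals that are not resolved, so they are observable.

**In the Standard Model the expected sums of $w_\kappa$ and $w_\lambda$ vanish in each class, at each pair of photon energies, for every luminosity matrix.** The proof has three steps.

1. The weights do not depend on the azimuth of the production plane about the beam. Integrating over it removes all interference between different values of $J_Z$. There remain the $2\times2$ block with $J_Z=0$ and the two diagonal entries with $J_Z=\pm2$.
2. The $J_Z=0$ block is a mixture of superpositions of $++$ and $--$. Each of these satisfies (6), so its contribution vanishes by (9). This includes the interference caused by linear polarization.
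3. For $J_Z=\pm2$, equation (10) gives $\langle\mathbb E[w_\kappa]/D^2\rangle=\mu-\frac{32}5\rho\nu_\kappa A_2=0$ and $\langle\mathbb E[w_\lambda]/D^2\rangle=\frac{16}5\rho^2A_4-\frac{32}5\rho\nu_\lambda A_2=0$.

Since the cancellation holds class by class, it is also independent of the branching fractions and of $\epsilon_c$.

### 5.3 Error estimations

For an integrated luminosity $L$ at fixed $s$, the two weight sums have mean $L\hat\sigma R\,(\Delta\kappa_\gamma,\lambda_\gamma)^T$, with a $2\times2$ response matrix $R$. Solving this linear system gives the estimates. Wrong beam parameters change only the matrix $LR$. A 1% luminosity error, for example, changes $\Delta\kappa_\gamma$ by 1% of its own value.

For a Poisson sample the covariance of the sums is $L\hat\sigma\,\mathcal C$, with $\mathcal C_{ab}=\langle\mathbb E[w_aw_b]/D^2\rangle$. Both $R$ and $\mathcal C$ are summed over the classes with the fractions $p$. The covariance of the two couplings is

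$$\frac1{L\hat\sigma}\,R^{-1}\,\mathcal C\,(R^{-1})^T. \tag{12}$$

It is now evaluated for pure $++$ beams, the $J_Z=0$ benchmark of [1].

**Response.** Only the rotation-invariant parts of $T_\kappa$ and $T_\lambda$ interfere with $T_0$ in $\mathbb E[u]$, so (7) and (9) apply. For the other two functions, (3) and (A3) give

$$\mathbb E[g]=\frac{16SC}{5\rho}(\beta^2\Delta\kappa_\gamma-\lambda_\gamma),\qquad\mathbb E[h]=-\frac{8(1+\beta^2)^2S^2}{5\rho^2}\lambda_\gamma .$$

With $\Gamma=\frac12[F_+(1+\beta)^2+F_-(1-\beta)^2]$, each class has

$$\begin{aligned}
R_{\kappa\kappa}&=\Gamma\Big(\frac2{\rho^2}-2r\ell\Big)-\frac{\beta^2\mu}{2\rho^2},&
R_{\kappa\lambda}&=\Gamma\Big(\frac2{1+\beta^2}-(2+r)\Big\langle\frac{S^2}D\Big\rangle\Big)+\frac\mu{2\rho^2},\\
R_{\lambda\kappa}&=-\tfrac85\beta^2A_4,&
R_{\lambda\lambda}&=-\tfrac85A_4\Big(\frac{(1+\beta^2)^2}{\rho^2}-1\Big).
\end{aligned}\tag{13}$$

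**Covariance.** Under a common rotation about $z$ the functions $u,g,h$ are harmonics of order 0, 1 and 2. They are therefore uncorrelated in the state $T_0$. Writing their second moments as $(1+\beta)^4v_{u,g,h}$,

$$\mathcal C=(1+\beta)^4\begin{pmatrix}v_u+\nu_\kappa^2A_2v_g&\nu_\kappa\nu_\lambda A_2v_g\\\nu_\kappa\nu_\lambda A_2v_g&A_4v_h+\nu_\lambda^2A_2v_g\end{pmatrix}.\tag{14}$$

Inserting $t_+:t_0:t_-=1:q:q^2$ in (A1) and using $r=2q/(1+q^2)$ gives

$$\begin{aligned}v_u&=\tfrac12F_++\zeta q^2+O(q^4),\\
v_g&=\tfrac47(1+q^4)+\tfrac{16}{35}q^2+\tfrac2{25}q(1+q^2),\\
v_h&=\tfrac{16}{35}(1+q^4)+\tfrac{148}{175}q^2.\end{aligned}\tag{15}$$

The coefficient $\zeta$ is the polynomial integral

$$\zeta=\int\frac{dc_1dc_2}4\Big[\tfrac{45}{32}F^2U^2+\tfrac94\big(G^2+\tfrac12K^2U^2\big)H^2-\tfrac94FU(2G+KU)H\Big], \tag{16}$$

where $U=s_1^2s_2^2$ and $H=(1+c_1)(1+c_2)$. For $\sqrt s\ge400$ GeV one has $q^4<4\cdot10^{-6}$, and the remainder in $v_u$ is below the rounding used here.

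The leading term of $v_u$ explains the choice of $F$. For $q\to0$ the response is proportional to $(\eta\otimes\eta)\cdot F=F_+$, and $2v_u=F^T(N\otimes N)F$, where

$$\eta=(1,\tfrac15),\qquad N=\begin{pmatrix}3/5&1/5\\1/5&1/7\end{pmatrix}.$$

The polynomials of Table 1 solve $(N\otimes N)F=\eta\otimes\eta$ restricted to the monomials observable in each class. This maximizes the squared response per variance and gives $2v_u=F_+$.

**Numerical values.** At 400 GeV and 110 fb$^{-1}$ one has $L\hat\sigma=1.640\cdot10^5$, $\ell=1.7052$, $A_4=0.7852$ and $A_2=0.4880$. All classes share $R_{\lambda\kappa}=-1.053$, $R_{\lambda\lambda}=-25.02$ and $\mathcal C_{\lambda\lambda}=5.247$. The other entries are in Table 2, and the resulting errors are in Table 3.

| Class | $\mu$ | $R_{\kappa\kappa}$ | $R_{\kappa\lambda}$ | $\mathcal C_{\kappa\kappa}$ | $\mathcal C_{\kappa\lambda}$ |
|---|---|---|---|---|---|
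| 1 | −0.779 | 82.30 | −7.17 | 28.17 | −0.760 |
| 2 | 0.010 | 11.73 | −0.67 | 3.604 | 0.010 |
| 3 | −0.477 | 69.94 | −5.55 | 22.18 | −0.465 |
| 4 | −0.008 | 1.761 | −0.13 | 0.529 | −0.008 |

*Table 2: Response and covariance at 400 GeV, before multiplication by $p$.*

| Sample | $\kappa_\gamma$, 400 GeV | $\lambda_\gamma$, 400 GeV | $\kappa_\gamma$, 800 GeV | $\lambda_\gamma$, 800 GeV |
|---|---|---|---|---|
| Four jets, no tags | 15.2 | 3.4 | 7.2 | 1.3 |
| Four jets, tags | 5.8 | 3.4 | 2.7 | 1.3 |
| With semileptonic, no tags | 6.7 | 2.6 | 3.1 | 1.0 |
| With semileptonic, tags | **3.4** | 2.6 | **1.6** | 1.0 |

*Table 3: Statistical errors of the two-parameter measurement in units of $10^{-4}$, for 110 fb$^{-1}$ and $\epsilon_c=0.8$.*

The first row uses the same events as [1]. The Monte Carlo fit of [1], with known polarization and a 1% luminosity constraint, gives 14.4, 3.0, 7.2 and 1.3. Independence of the beams thus costs almost no precision on $\kappa_\gamma$ relative to that fit.

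With $\epsilon_c=0.65$, already considered possible for a pure tag in [9], the two tagged results for $\kappa_\gamma$ at 400 GeV become $6.9\cdot10^{-4}$ and $3.8\cdot10^{-4}$.

### 5.4 Limit on the precision at high energies

For $\rho\to0$, equations (12)–(15) give for the error $\sigma_\kappa$

$$\sigma_\kappa^{-2}=\frac{\pi\alpha^2sL}{2M_W^4}\Big[\sum p\,F_++o(1)\Big]. \tag{17}$$

This is now compared with the Fisher information $\mathcal I$ on $\Delta\kappa_\gamma$ when the $++$ luminosity and $\lambda_\gamma$ are known exactly. No unbiased estimator has a variance below $1/\mathcal I$.

The information is the phase-space integral of $(\partial_\kappa\,d\sigma)^2/d\sigma$, multiplied by $L$, with $d\sigma$ summed over unresolved configurations. By the Cauchy–Schwarz inequality the integrand is at most four times the cross-section formed from $T_\kappa$ alone. Since $D\ge\rho^2$ and $D\ge2\rho\beta S$, the tensor $\rho^2T_\kappa/D$ is uniformly bounded. Dominated convergence therefore applies to $\rho^4\mathcal I/(L\hat\sigma)$.

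At fixed $0<\theta<\pi$ one has $T_0\to4ee^*$ and $\rho^2T_\kappa/D\to2zz$. By (A1), a fully resolved event then contributes as in (17) with $F_+$ replaced by 4. This also bounds class 3, since an ambiguity cannot increase the information. Each boson with an unresolved orientation multiplies the contribution by

$$\frac34\int_{-1}^1\frac{c^2(1-c^2)}{1+c^2}\,dc=\frac{10-3\pi}4 .$$

Hence

$$\mathcal I\le\frac{\pi\alpha^2sL}{2M_W^4}\Big[4p_1+(10-3\pi)p_2+4p_3+\tfrac14(10-3\pi)^2p_4+o(1)\Big]. \tag{18}$$

For $\epsilon_c=0.8$ the brackets in (17) and (18) tend to 0.764 and 0.883. **The error of the weights (11) exceeds the bound for perfectly known beams by less than 8%.** For four-jet events alone the values are 0.252 and 0.319, and the excess is below 13%.

Without tags the bracket in (18) tends to 0.204. This bounds every unbiased analysis of untagged four-jet and semileptonic events from these beams, including the methods of [1, 6–8]. The error (17) is smaller than that bound by a factor $\sqrt{0.764/0.204}=1.9$. The tagged four-jet sample surpasses it even on its own.

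### 5.5 Systematic Errors

**Beams.** Errors on the luminosity, the spectrum and the polarization cause no offset, as shown in Section 5.2.

**Mistags.** Suppose a tag has the wrong orientation with a constant probability $\omega$. Terms odd in the tagged directions are then multiplied by $d=1-2\omega$ in class 1 and by $d=(1-2\omega)^2$ in class 3.

The parts of $w_\kappa$ proportional to $F_{10}$, $F_{01}$ and $F_{11}$ each have a definite parity and zero mean, so they cause no offset. The same holds for $w_\lambda$. In the $F_{00}$ part, multiplying the $V$ and $g$ terms by $d$ restores the exact cancellation.

If $d$ is misjudged by $\Delta d$, (A2) and (A4) give the offset. For class 3 at 400 GeV, divided by the response in Table 2, its magnitude is

$$|\Delta d|\;|0.9-71f_2+470\chi|\cdot10^{-4}.$$

Here $f_2$ is the $|J_Z|=2$ fraction of the luminosity and $\chi=\mathrm{Re}\,L_{++,--}/L$. For class 1 the offset is 1.3 times larger. With $|\Delta d|=0.02$, $f_2=0.1$ and $|\chi|=0.01$ it is below $0.4\cdot10^{-4}$.

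**Effects not evaluated.** Radiative corrections [14, 15], including the loop-induced Higgs exchange, give the weights a non-zero Standard Model mean. This mean may exceed the statistical error and has to be calculated and subtracted. Beam errors then multiply this correction instead of the Born cross-section.

Finite width, gluon radiation, angle-dependent efficiencies, resolution, pileup and backgrounds also require corrections. In [1] the step from generator level to a detector simulation with realistic beams raised the error on $\kappa_\gamma$ by a factor 1.9 for $J_Z=0$ and 1.1 for $|J_Z|=2$. The corresponding factor for the weights (11) has not been determined.

## 6 Summary and Conclusions

The Standard Model amplitudes for $J_Z=0$ obey the linear relation (6), whatever the mixture of photon helicities. The weights (11) test this relation and remove the $|J_Z|=2$ contribution using the same events. At tree level they measure $\kappa_\gamma$ and $\lambda_\gamma$ with no offset from the beams. Table 4 compares them with [1].

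| Analysis | Luminosity error assumed | 400 GeV | 800 GeV | Offset per 1% polarization error |
|---|---|---|---|---|
| [1], $J_Z=0$ | 1% | 14.4 | 7.2 | 21 |
| [1], $J_Z=\pm2$ | 0.1% | 6.2 | 4.6 | 18 |
| This work, four jets | any | 5.8 | 2.7 | 0 |
| This work, with semileptonic | any | **3.4** | **1.6** | 0 |

*Table 4: Errors on $\kappa_\gamma$ in units of $10^{-4}$, at generator level for 110 fb$^{-1}$. The polarization offsets of [1] refer to the 500 GeV machine.*

The weights remove the beam errors, while the statistical gain comes from the charm tags and the semileptonic events. At 800 GeV the result is better even than the $2.4\cdot10^{-4}$ that [1] obtains with a perfectly known luminosity.

The errors also reach the generator-level $e^+e^-$ values quoted in [1], $3.6\cdot10^{-4}$ at 500 GeV and $2.1\cdot10^{-4}$ at 800 GeV. For $\lambda_\gamma$, the $|J_Z|=2$ result of [1] ($1.6\cdot10^{-4}$ at 400 GeV) is not improved.

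For 1 ab$^{-1}$ of $++$ collisions at 2.4 TeV, the peak energy of a 3 TeV machine, (17) gives a 95% CL limit on $|\Delta\kappa_\gamma|$ of $5.8\cdot10^{-5}$ from four-jet events and $3.3\cdot10^{-5}$ from all classes. The limit $7\cdot10^{-5}$ of [8] refers to different beams, namely 5 ab$^{-1}$ spread over an unpolarized spectrum. It needs a normalization known to about $10^{-4}$, a requirement which is absent here.

## Appendix A: $W$ boson Decay Functions

Let $\mathsf S$ be the spin-1 operator. A $V-A$ decay emits the antifermion along $n$ with probability given by the operator $\frac32(1-nn+n\cdot\mathsf S)\,d\Omega/4\pi$, which is three times the projector on spin $+1$ along $n$.

For the state (5) the decay distribution is therefore $9|\mathcal A|^2d\Omega_1d\Omega_2/(4\pi)^2$, with

$$\mathcal A=\tfrac14t_+(1+c_1)(1+c_2)e^{i\Phi}+\tfrac12t_0s_1s_2+\tfrac14t_-(1-c_1)(1-c_2)e^{-i\Phi}. \tag{A1}$$

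Direct integration gives, for bilinear $F$,

$$\begin{aligned}
\mathbb E[Fs_1s_2\cos\Phi]&=\tfrac12\mathrm{Re}\,[t_0^*(F_+t_++F_-t_-)],&\mathbb E[V]&=\tfrac4{25}\mathrm{Re}\,(t_+t_-^*),\\
\mathbb E[5c_i^2-1]=4\,\mathbb E[c_1c_2]&=|t_+|^2+|t_-|^2,&\mathbb E[c_i]&=\tfrac12(|t_+|^2-|t_-|^2).
\end{aligned}\tag{A2}$$

For a general state, moments are expectation values of the operators

$$n_j\to\pm\tfrac12\mathsf S_j,\qquad n_jn_l\to\tfrac25\delta_{jl}-\tfrac1{10}\big(|j\rangle\langle l|+|l\rangle\langle j|\big),$$

with the upper sign for $W_1$. In terms of the reduced matrices $\varrho_1=TT^\dagger$ and $\varrho_2=T^TT^*$,

$$\mathbb E[g]=-\tfrac25\sum_i\mathrm{Re}\,\varrho_{i,xz},\qquad\mathbb E[h]=-\tfrac15\sum_i(\varrho_{i,xx}-\varrho_{i,yy}). \tag{A3}$$

For the state (4) the two reduced matrices coincide, and

$$\mathrm{tr}\varrho=16-16\beta^2S^2+3\beta^4S^4,\qquad\varrho_{zz}=8\rho^2S^2+\beta^4S^4,$$
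$$\varrho_{xx}-\varrho_{yy}=-8\rho^2S^2,\qquad\mathrm{Re}\,\varrho_{xz}=-8\rho SC .$$

For a symmetric $T$ the expectation value of $\mathsf S_1\cdot\mathsf S_2$ is $\mathrm{tr}\varrho-|\mathrm{tr}\,T|^2$. One finds

$$\begin{aligned}
\mathbb E[s_1s_2\cos\Phi]&=-\rho^2S^2(4-\beta^2S^2),&\mathbb E[c_1c_2]&=-4C^2-\tfrac12(1-\rho^4)S^4,\\
\mathbb E[c_1c_2s_1s_2\cos\Phi]&=\tfrac1{25}\rho^2S^2[4-(4-\beta^2)S^2],&\mathbb E[V]&=\tfrac4{25}\rho^4S^4,\\
\mathbb E[5c_i^2-1]&=\mathrm{tr}\varrho-\varrho_{zz}.
\end{aligned}\tag{A4}$$

In (4), the replacement $C\to-C$ is a rotation of both bosons by $\pi$ about $x$. Under it the $F_{10}$ and $F_{01}$ terms of $u$ change sign, so their means are odd in $C$. Complex conjugation of (4) is a rotation by $\pi$ about $y$. It reverses the same two terms and leaves $g$, $h$ and the rest of $u$ unchanged. This proves (10) for both $J_Z=\pm2$.

## Appendix B: Production Amplitudes

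Set the photon energy to 1, so that $M_W=\rho$, and let $t$ be the unit time vector. The photon momenta are $k_{1,2}=t\pm k$. The $W$ line enters with momentum $\bar p=-t+\beta z$ and polarization $b$, and leaves with $p=t+\beta z$ and polarization $a$. The longitudinal vectors are $a=(z+\beta t)/\rho$ and $b=(z-\beta t)/\rho$.

With $\hat u=(C,0,-S)$ and $m=(\hat u+iy)/\sqrt2$, take $\epsilon_1=m$. Take $\epsilon_2=m^*$ for $++$ and $\epsilon_2=m$ for $+-$. Then $\epsilon_j\cdot p=\epsilon_j\cdot\bar p=\xi\equiv\beta S/\sqrt2$.

**The Standard Model and $\Delta\kappa_\gamma$.** To first order, the anomalous amplitude is (2) evaluated on solutions of (1). For $\Delta\kappa_\gamma$ this amounts to replacing the 2 in the wave equation by $\mathsf g=2+\Delta\kappa_\gamma$. The two exchange diagrams and the contact term give

$$2T=-a\cdot\Big[4\xi^2+2D\,\epsilon_1\!\cdot\!\epsilon_2+2\mathsf g\xi(f_1+f_2)+\tfrac12\mathsf g^2\big(\{f_1,f_2\}+\beta C[f_1,f_2]\big)\Big]\cdot b .$$

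For $+-$ the bracket is $2\beta^2S^2+2\sqrt2\,\mathsf g\beta S\,t\wedge m-2\mathsf g^2mm$. At $\mathsf g=2$ this gives (4).

For $++$ define the self-dual matrices $\Sigma(z)=z\wedge t+i\,x\wedge y$ and their cyclic permutations, extended linearly. They obey the Pauli algebra, and $f_1=-\Sigma(m)$, $f_2=-\Sigma(m^*)$. The bracket becomes

$$\mathsf g^2-2\rho^2+\beta\,\Sigma(\mathsf g^2Ck-2\mathsf gS\hat u).$$

The contraction $-a\cdot(\ )\cdot b$ maps

$$1\to I+\frac{1+\beta^2}{\rho^2}zz,\qquad\Sigma(z)\to J-\frac{2\beta}{\rho^2}zz,\qquad\Sigma(x)\to-\frac{\beta P+Q}\rho .$$

Using $z=Ck-S\hat u$, the value and the derivative at $\mathsf g=2$ give $T_0$ and $T_\kappa$.

**The coupling $\lambda_\gamma$.** Let $X=p\wedge a$ and $Y=\bar p\wedge b$. By (1), absorbing photon $j$ changes the incoming wave by $b_j=(\xi+f_j)b/(\bar p\cdot k_j)$. Its field strength changes by $Y_j=(\bar p+k_j)\wedge b_j-\epsilon_j\wedge b$. Treating the outgoing wave in the same way,

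$$Y_j=\frac{\xi Y+[f_j,Y]-(k_j\cdot b)f_j}{\bar p\cdot k_j},\qquad X_j=-\frac{\xi X-[f_j,X]-(k_j\cdot a)f_j}{p\cdot k_j},$$

$$\rho^2T_\lambda=\frac D2\sum_{i\ne j}\mathrm{tr}\big[(XY_j+X_jY)f_i\big].$$

For $++$ only the self-dual parts of $X$ and $Y$ contribute. They are $-\frac12\Sigma(\tilde a)$ and $\frac12\Sigma(\tilde b)$, where in rest-frame components

$$\tilde a=(a_x-i\beta a_y,\ a_y+i\beta a_x,\ \rho a_z),\qquad\tilde b=(b_x+i\beta b_y,\ b_y-i\beta b_x,\ \rho b_z).$$

The trace of three matrices $\Sigma$ is $4i$ times the triple product of their arguments. The terms of the sum with denominator $1\mp\beta C$ then have numerator $-(Z\pm Z')$, where

$$\begin{aligned}Z&=i\beta S\,\hat u\cdot(\tilde a\times\tilde b)+2\tilde a\cdot\tilde b+2\tilde a_k\tilde b_k-2b_k\tilde a_k-2a_k\tilde b_k,\\
Z'&=-2i\,k\cdot(\tilde a\times\tilde b)-2b^0\tilde a_k+2a^0\tilde b_k .\end{aligned}$$

The index $k$ denotes the component along $k$, and $a^0,a_k,b^0,b_k$ are taken in the $\gamma\gamma$ frame. Thus $\rho^2T_\lambda=-(Z+\beta CZ')$.

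Finally define $a'=Sa_x+\rho Ca_z=a_k-\beta Ca^0$ and $b'=Sb_x+\rho Cb_z=b_k+\beta Cb^0$. Then

$$\rho^2T_\lambda=-2\tilde a\cdot\tilde b+i\beta(z+Ck)\cdot(\tilde a\times\tilde b)+2a'b'-2\beta^2S^2a_yb_y .$$

Expanding in components gives $T_\lambda$ in (3).

## References

[1] J. Sekaric, *Studies of Gauge Boson Production with a γγ-collider at TESLA*, DESY-THESIS-2005-042, hep-ph/0512307.

[2] A. V. Pak, D. V. Pavluchenko, S. S. Petrosyan, V. G. Serbo and V. I. Telnov, hep-ex/0301037.

[3] Y. Yasui, I. Watanabe, J. Kodaira and I. Endo, hep-ph/9212312; F. Bechtel et al., physics/0601204.

[4] K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B282 (1987) 253.

[5] E. Yehudai, Phys. Rev. D44 (1991) 3434.

[6] M. Baillargeon, G. Bélanger and F. Boudjema, hep-ph/9701372.

[7] O. Nachtmann, F. Nagel, M. Pospischil and A. Utermann, hep-ph/0508132 and hep-ph/0508133.

[8] A. A. Billur, M. Köksal, A. Gutiérrez-Rodríguez and M. A. Hernández-Ruíz, arXiv:1909.10299.

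[9] *Linear Collider Physics Resource Book for Snowmass 2001, Part 3*, hep-ex/0106057.

[10] A. Subba and R. K. Singh, arXiv:2212.12973 and arXiv:2407.01322.

[11] *The International Linear Collider: Report to Snowmass 2021*, arXiv:2203.07622, Section 10.3.

[12] J. Neyman, *Optimal asymptotic tests of composite statistical hypotheses*, in *Probability and Statistics*, ed. U. Grenander (1959).

[13] F. Bedeschi, L. Gouskos and M. Selvaggi, arXiv:2202.03285.

[14] A. Denner, S. Dittmaier and R. Schuster, Nucl. Phys. B452 (1995) 80.

[15] J. Jiang, P.-C. Lu, Z. Si, H. Zhang and X.-Y. Zhang, arXiv:2609.27451.
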